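\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}_\gamma}
\newcommand{\oP}{\overline{P}}
\newcommand{\uP}{\underline{P}}

\title[Gamma-convergence for symmetric diffusions]{Gamma-convergence of fractional perimeters in Wiener spaces and for symmetric diffusions}
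\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the renormalised fractional $s$-perimeter generated by any conservative symmetric diffusion $\Gamma$-converges, as $s\to1^-$, to $2/\sqrt\pi$ times the perimeter. No bound on dimension or curvature is assumed, nor any doubling or Poincar\'e inequality. For the Ornstein-Uhlenbeck semigroup we find the $\Gamma$-limit in every abstract Wiener space and relative to every Borel set. An example shows that arbitrary domains and arbitrary diffusions cannot be allowed together.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The fractional $s$-perimeter of Caffarelli, Roquejoffre and Savin \cite{CRS}, $s\in(0,1)$, measures the boundary of $E\subset\R^N$ by letting $E$ interact with its complement through the kernel $|x-y|^{-N-s}$. Once multiplied by $1-s$, it tends to a multiple of the classical perimeter as $s\to1^-$, both pointwise \cite{BBM,Dav} and in the sense of $\Gamma$-convergence \cite{Pon,ADM}. The kernel is a weighted time integral of the heat kernel, so other semigroups produce other fractional perimeters. The Ornstein-Uhlenbeck semigroup gives the fractional Gaussian perimeter $P^\gamma_s$, with local part $P^{\gamma,L}_s$. Carbotti, Cito, La Manna and Pallara \cite{CCLP} proved that
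\begin{equation}\label{eq:source}
\Gamma\text{-}\limsup_{s\to1^-}(1-s)P^\gamma_s(E;\Omega)\le\frac{\sqrt2}{\pi}P^\gamma(E;\Omega)\le\Gamma\text{-}\liminf_{s\to1^-}(1-s)P^{\gamma,L}_s(E;\Omega)
\end{equation}
when $\Omega\subset\R^N$ is a connected open set with Lipschitz boundary. Here $P^\gamma$ is the Gaussian perimeter, normalised to be $1$ on halfspaces through the origin; see \cite{DL} for a different Gaussian kernel. The constant in \eqref{eq:source} is independent of $N$. The proof, however, rests on blow-up at the reduced boundary and on polyhedra, and does not reach the Wiener spaces in which the fractional Gaussian perimeter was introduced \cite{NPS}.

Related limits are known under various structural hypotheses. In $\R^N$, Gennaioli and Stefani \cite{GS} obtain $\Gamma$-convergence for a large class of convolution kernels. Li and Wang \cite{LW} treat arbitrary open subsets of $\R^N$, for a modified energy in which a point interacts only with points much closer to it than the boundary. Pointwise formulas with the exact constant, in the spirit of Ledoux \cite{Led}, hold in Carnot groups with a rectifiability property \cite{GT} and in finite dimensional $\mathsf{RCD}$ spaces \cite{BPP}. Under doubling and Poincar\'e assumptions there are comparisons up to constants \cite{MMS,ABC}.

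Closest to the present paper is the work of Neeman \cite{Nee}, which builds on \cite{KNOW}. For diffusions on manifolds with curvature bounded below, he shows that the heat leaving a set in a short time controls the perimeter of a nearby set, with the sharp dimension-free constant. Curvature enters through the gradient estimate of Bakry and Ledoux \cite{BL}.

Our aim is to show that the $\Gamma$-convergence needs none of this structure. Let $(T_t)$ be a \emph{symmetric diffusion} on a measure space $(X,\m)$. This means a conservative symmetric Markov semigroup whose Dirichlet form is $\int|\nabla f|^2d\m$, $f\in\F$, for a squared gradient obeying the chain rule (Definition \ref{def:diff}). Let $\mu_t$ be the measure on $X\times X$ with $\mu_t(A\times B)=\int_AT_t\chi_B\,d\m$. For measurable $E,\Omega\subset X$ set
\[
J_t(E;\Omega):=\mu_t\big((E\times E^c)\setminus(\Omega^c\times\Omega^c)\big),\qquad
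J^L_t(E;\Omega):=\mu_t\big((E\cap\Omega)\times(E^c\cap\Omega)\big).
\]
The fractional perimeter and its local part are
\begin{equation}\label{eq:Ps}
P_s(E;\Omega):=\int_0^\infty J_t(E;\Omega)\frac{dt}{t^{1+s/2}},\qquad
P^L_s(E;\Omega):=\int_0^\infty J^L_t(E;\Omega)\frac{dt}{t^{1+s/2}}.
\end{equation}
For the Ornstein-Uhlenbeck semigroup in $\R^N$ these are the functionals in \eqref{eq:source}. The limit is described by the relaxed perimeter
\begin{equation}\label{eq:oP}
\oP(E;\Omega):=\inf\Big\{\liminf_{n\to\infty}\int_\Omega|\nabla f_n|\,d\m:\ f_n\in\F,\ 0\le f_n\le1,\ f_n\to\chi_E\text{ in }L^1(X)\Big\}
\end{equation}
and by its inner regularisation $\uP(E;\Omega):=\sup\{\oP(E;A):A\ll\Omega\}$. Here $A\ll\Omega$ means that $\chi_A\le\eta\le\chi_\Omega$ a.e.\ for some $\eta\in\F+\R$. We drop $\Omega$ from the notation when $\Omega=X$. Since $X\ll X$, we have $\uP(E)=\oP(E)$, and this is the \emph{perimeter} $P(E)$.

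\begin{mtheorem}[\textbf{$\Gamma$-convergence}]
Let $(T_t)$ be a symmetric diffusion and let $\Omega\subset X$ be measurable. Every set $E$ of finite measure satisfies
\begin{equation}\label{eq:liminf}
L^1\text{-}\Gamma\text{-}\liminf_{s\to1^-}(1-s)P^L_s(E;\Omega)\ge\frac2{\sqrt\pi}\,\uP(E;\Omega)
\end{equation}
and
\begin{equation}\label{eq:limsup}
L^1\text{-}\Gamma\text{-}\limsup_{s\to1^-}(1-s)P_s(E;\Omega)\le\frac2{\sqrt\pi}\,\oP(E;\Omega).
\end{equation}
In particular, for $\Omega=X$ the $\Gamma$-limit is always $\frac2{\sqrt\pi}P$. If moreover, for some $K\in\R$,
\begin{equation}\label{eq:BE}
|\nabla T_tf|\le e^{-Kt}\,T_t|\nabla f|\qquad\text{for all }f\in\F,\ t>0,
\end{equation}
then for every measurable $\Omega$
\begin{equation}\label{eq:lim}
L^1\text{-}\Gamma\text{-}\lim_{s\to1^-}(1-s)P_s(E;\Omega)=\frac2{\sqrt\pi}\,\oP(E;\Omega).
\end{equation}
\end{mtheorem}

The $\Gamma$-limits \cite{DM} are taken among sets of finite measure, along any sequence $s_n\to1^-$, and $E_n\to E$ means $\m(E_n\triangle E)\to0$.

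Condition \eqref{eq:BE} holds in every Wiener space. There the theorem gives the $\Gamma$-limit of $(1-s)P^\gamma_s(\cdot;\Omega)$ for an \emph{arbitrary Borel set} $\Omega$, and we describe this limit by a formula of De Giorgi type. We also deduce \eqref{eq:source} itself in infinite dimension: the lower bound for all open sets, and the upper bound for open sets with the segment property. The latter include convex sets and, in $\R^N$, sets with merely continuous boundary (Theorem \ref{th:wiener}).

It is natural to ask whether \eqref{eq:lim} holds for all diffusions and all $\Omega$. It does not, even for a rectangle in the plane (Example \ref{ex}). When $\uP<\oP$, we do not identify the $\Gamma$-limit of the local part alone, nor that of $P_s$ in the absence of \eqref{eq:BE}.

The main new tool is Lemma \ref{lem:key}, an inequality with sharp constant valid for every diffusion and every $t>0$. It controls the gradient of $T_\tau\chi_E$ on average over $\tau\in(0,t)$, and this averaging takes the place of the curvature bound in Neeman's theorem. Under \eqref{eq:BE}, his pointwise argument would give another route to the lower bound in \eqref{eq:lim}.

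Section \ref{sec:prel} fixes the setting and contains the small time estimates from above and from below, together with a compactness criterion. Section \ref{sec:proof} contains the proof of the Main Theorem and the counterexample. In Section \ref{sec:wiener} we turn to Wiener spaces, where we also compute the $\Gamma$-limit in the weak topology.

\section{Notation and preliminary results}\label{sec:prel}

We write $\varphi$ and $\Phi$ for the density and the distribution function of the standard Gaussian measure on $\R$. The norm of $L^p(X,\m)$ is $\|\cdot\|_p$ and the scalar product of $L^2$ is $\langle\cdot,\cdot\rangle$.

\subsection{Symmetric diffusions and fractional perimeters}

\begin{definition}\label{def:diff}
Let $\m$ be a $\sigma$-finite measure on a standard Borel space $X$. The semigroup $T_t=e^{t\mathcal L}$ of a symmetric Dirichlet form $(\E,\F)$ on $L^2(X,\m)$ is a \emph{symmetric diffusion} if:
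\begin{itemize}
\item[(i)] $T_t1=1$ for all $t>0$;
\item[(ii)] $\E(f,g)=\int\nabla f\cdot\nabla g\,d\m$, where $(f,g)\mapsto\nabla f\cdot\nabla g$ is a nonnegative symmetric bilinear map $\F\times\F\to L^1$ (the carr\'e du champ);
\item[(iii)] if $F\in C^1(\R^k)$ has bounded derivatives, $F(0)=0$ and $f=(f_1,\dots,f_k)\in\F^k$, then $F(f)\in\F$ and $\nabla F(f)\cdot\nabla g=\sum_i\partial_iF(f)\,\nabla f_i\cdot\nabla g$ for all $g\in\F$.
\end{itemize}
We put $|\nabla f|:=(\nabla f\cdot\nabla f)^{1/2}$ and $\E(f):=\E(f,f)$. Both extend to $\F+\R$ by ignoring the constant.
\end{definition}

We refer to \cite{BH,BGL} for this setting and for the existence of $\mu_t$, which is symmetric and has both marginals equal to $\m$. Composition with a $1$-Lipschitz function does not increase $|\nabla f|$. Examples include stochastically complete weighted Riemannian and sub-Riemannian manifolds, all Carnot groups, and Neumann problems for uniformly elliptic divergence form operators with measurable symmetric coefficients on bounded open sets. Wiener spaces and $\mathsf{RCD}(K,\infty)$ spaces are also examples, and they satisfy \eqref{eq:BE}; see \cite{Sav} for the latter.

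By the spectral theorem, for $f\in\F$ and $u\in L^2$,
\begin{gather}
\frac12\iint|f(x)-f(y)|^2d\mu_t=\langle f-T_tf,f\rangle\le t\,\E(f),\qquad\|T_tf-f\|_2=o(\sqrt t)\ \text{ as }t\to0,\label{eq:sp1}\\
\int_0^\infty\E(T_\tau u)\,d\tau\le\frac12\|u\|_2^2,\qquad\E(T_tu)\le\frac1t\|u\|_2^2.\label{eq:sp2}
\end{gather}
Let $\m(E)<\infty$. For measurable $w\ge0$ we have
\begin{equation}\label{eq:w}
\int w\,|\chi_E-T_t\chi_E|\,d\m=\iint w(x)\,|\chi_E(x)-\chi_E(y)|\,d\mu_t,
\end{equation}
and therefore
\begin{equation}\label{eq:J}
J_t(E;\Omega)\le\int_\Omega|\chi_E-T_t\chi_E|\,d\m\le2J_t(E;\Omega),\qquad\|\chi_E-T_t\chi_E\|_1=2J_t(E).
\end{equation}
The function $J_t(E)=\langle\chi_E-T_t\chi_E,\chi_E\rangle$ is nondecreasing in $t$, is bounded by $\m(E)$, and tends to $0$ with $t$. By \eqref{eq:J}, $|J_t(E)-J_t(F)|\le\m(E\triangle F)$.

Set $D_\Omega:=(X\times X)\setminus(\Omega^c\times\Omega^c)$. For measurable $f:X\to[0,1]$, Tonelli's theorem and the symmetry of $\mu_t$ give the coarea formula
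\begin{equation}\label{eq:coarea}
\int_0^1J_t(\{f>a\};\Omega)\,da=\frac12\iint_{D_\Omega}|f(x)-f(y)|\,d\mu_t.
\end{equation}
The next lemma relates $s\to1^-$ to $t\to0^+$.

\begin{lemma}\label{lem:abel}
Let $h:(0,\infty)\to[0,\infty)$ be bounded and measurable, and set $h_s:=(1-s)\int_0^\infty h(t)\,t^{-1-s/2}dt$. For every $\delta>0$ and $s\in(0,1)$ there is $t\in(0,\delta)$ with $2\delta^{(1-s)/2}h(t)/\sqrt t\le h_s$. Moreover,
\[
\limsup_{s\to1^-}h_s\le2\limsup_{t\to0^+}\frac{h(t)}{\sqrt t}.
\]
\end{lemma}

\begin{proof}
The number $h_s$ is the integral of $h(t)/\sqrt t$ against the measure $(1-s)t^{-(1+s)/2}dt$, which gives mass $2\delta^{(1-s)/2}$ to $(0,\delta)$. The contribution of $(\delta,\infty)$ is at most $2(1-s)s^{-1}\delta^{-s/2}\sup h$. Both claims follow.
\end{proof}

\subsection{Estimate from above}

\begin{lemma}\label{lem:up}
Let $f\in\F$ with $0\le f\le1$, and suppose that $S:=\{f>0\}$ has finite measure. Then, for every measurable $\Omega$,
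\[
\limsup_{t\to0^+}\frac1{\sqrt t}\iint_{D_\Omega}|f(x)-f(y)|\,d\mu_t\le\frac2{\sqrt\pi}\int_\Omega|\nabla f|\,d\m.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $0<\m(B)<\infty$ and $\sigma^2:=\m(B)^{-1}\int_B|\nabla f|^2d\m$. We claim that
\begin{equation}\label{eq:B}
\limsup_{t\to0^+}\frac1{\sqrt t}\iint_{B\times B}|f(x)-f(y)|\,d\mu_t\le\frac2{\sqrt\pi}\,\sigma\,\m(B).
\end{equation}
Fix $\xi>0$ and put $c_t(x,y):=\cos\big(\xi(f(x)-f(y))/\sqrt t\big)$. For a nonzero $\eta\in\F$ with $0\le\eta\le1$, the function $v:=\eta\,e^{i\xi f/\sqrt t}$ belongs to the complexification of $\F$. By the chain rule,
\[
t\,\E(v)=t\,\E(\eta)+\xi^2\int\eta^2|\nabla f|^2d\m.
\]
Jensen's inequality for the spectral measure of $v$ gives
\[
\iint\eta(x)\eta(y)\,c_t\,d\mu_t=\langle T_tv,v\rangle\ge\|\eta\|_2^2\,\exp\Big(-\frac{t\,\E(v)}{\|\eta\|_2^2}\Big).
\]
As the marginals of $\mu_t$ are $\m$, the left-hand side is continuous in $\eta\in L^2$, uniformly in $t$. We take $\eta=T_r\chi_B$, let $t\to0$, and then let $r\to0$. Since $\mu_t(B\times B)\le\m(B)$, we obtain
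\[
\limsup_{t\to0^+}\iint_{B\times B}(1-c_t)\,d\mu_t\le\m(B)\big(1-e^{-\xi^2\sigma^2}\big).
\]
By \eqref{eq:sp1}, the integral on the left is at most $\min\{\xi^2\E(f),2\m(B)\}$ for all $t$. We may thus integrate against $\xi^{-2}d\xi$ and apply the reverse Fatou lemma. The identities
\[
\frac2\pi\int_0^\infty\frac{1-\cos\xi a}{\xi^2}\,d\xi=|a|,\qquad\int_0^\infty\frac{1-e^{-\xi^2\sigma^2}}{\xi^2}\,d\xi=\sqrt\pi\,\sigma
\]
then yield \eqref{eq:B}.

\textbf{Step 2.} If $\m(B)<\infty$, then \eqref{eq:sp1} and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:cross}
\iint_{B\times B^c}|f(x)-f(y)|\,d\mu_t\le\big(2t\,\E(f)\,J_t(B)\big)^{1/2}=o(\sqrt t).
\end{equation}
Given $\eps>0$ and an integer $k\ge1$, split $\Omega\cap S$ into the sets $B_j$ where $j\eps\le|\nabla f|<(j+1)\eps$, for $0\le j<k$, and the set $B_k$ where $|\nabla f|\ge k\eps$. A pair $(x,y)\in D_\Omega$ with $f(x)\ne f(y)$ either lies in some $B_j\times B_j$, or has exactly one point in one of the sets $S,B_0,\dots,B_k$. By \eqref{eq:B} and \eqref{eq:cross}, the upper limit in the statement is at most
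\[
\frac2{\sqrt\pi}\bigg(\int_\Omega|\nabla f|\,d\m+\eps\,\m(S)+\Big(\m(S)\int_{B_k}|\nabla f|^2d\m\Big)^{1/2}\bigg).
\]
Let $k\to\infty$ and then $\eps\to0$.
\end{proof}

\subsection{Estimate from below}

For $\lambda>1$ let $\psi_\lambda(a):=\Phi(\lambda\Phi^{-1}(a))$, with $\psi_\lambda(0)=0$ and $\psi_\lambda(1)=1$. Writing $z=\Phi^{-1}(a)$, we have
\begin{equation}\label{eq:psi}
\psi_\lambda'(a)=\lambda\,e^{-(\lambda^2-1)z^2/2}\le\lambda,
\end{equation}
so $\psi_\lambda\in C^1([0,1])$. Also $\psi_\lambda(1-a)=1-\psi_\lambda(a)$. Finally $\psi_\lambda(a)\le2a$, because $\psi_\lambda(a)\le a$ for $a\le1/2$.

Given $E$ of finite measure and $0<\tau<t$, we define
\[
u_\tau:=T_\tau\chi_E,\qquad\lambda(\tau):=\sqrt{\frac t{t-\tau}},\qquad g_\tau:=\psi_{\lambda(\tau)}(u_\tau)\in\F.
\]
The properties of $\psi_\lambda$ give $0\le g_\tau\le1$ and $|g_\tau-\chi_E|\le2|u_\tau-\chi_E|$. Hence, by \eqref{eq:J},
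\begin{equation}\label{eq:close}
\|g_\tau-\chi_E\|_1\le4J_t(E).
\end{equation}

\begin{lemma}\label{lem:key}
For every $t>0$ and every bounded measurable $w\ge0$,
\begin{equation}\label{eq:key}
\frac1t\int_0^t\int(T_{t-\tau}w)\,|\nabla g_\tau|\,d\m\,d\tau\le\frac12\sqrt{\frac\pi t}\int w\,|\chi_E-T_t\chi_E|\,d\m.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} An auxiliary function. For $\tau\in(0,t)$ and $a\in(0,1)$ set
\[
U(\tau,a):=\frac1\pi\int_0^{\kappa}\frac{e^{-(1+r^2)z^2/2}}{1+r^2}\,dr,\qquad z=\Phi^{-1}(a),\quad\kappa=\sqrt{\frac\tau{t-\tau}}.
\]
Note that $1+\kappa^2=\lambda(\tau)^2$ and $\kappa'/(1+\kappa^2)=1/(2\kappa(t-\tau))$. Differentiating under the integral sign, we get $\partial_zU=\varphi(z)(1-2\Phi(\kappa z))$. Therefore
\[
\partial_aU=1-2\Phi(\kappa z),\qquad-\partial_a^2U=\frac{2\kappa\,\varphi(\kappa z)}{\varphi(z)},\qquad\partial_\tau U=\frac{\varphi(z)\varphi(\kappa z)}{\kappa\,(t-\tau)}.
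\]
Since $|\partial_aU|\le1$ and $U\to0$ as $a\to0$ or $a\to1$, we have
\begin{equation}\label{eq:Ubound}
0\le U(\tau,a)\le\min\{a,1-a\}.
\end{equation}
Both $\partial_\tau U$ and $-\partial_a^2U$ are positive. By the arithmetic-geometric mean inequality and \eqref{eq:psi}, for every $q\ge0$,
\begin{equation}\label{eq:amgm}
\partial_\tau U-q^2\,\partial_a^2U\ge\frac{2\sqrt2\,\varphi(\kappa z)}{\sqrt{t-\tau}}\,q=\frac2{\sqrt{\pi t}}\,\psi'_{\lambda(\tau)}(a)\,q.
\end{equation}

\textbf{Step 2.} Monotonicity along the flow. By monotone convergence we may assume $w\in L^1\cap L^\infty$. Put $w_\tau:=T_{t-\tau}w$. Fix $\eps\in(0,1/2)$ and set
\[
\ell(a):=\eps+(1-2\eps)a,\qquad W(\tau,a):=U(\tau,\ell(a))-U(\tau,\eps).
\]
The function $W$ is smooth on $(0,t)\times[0,1]$ and vanishes for $a=0$. As $T_t$ preserves integrals,
\[
\Lambda(\tau):=\int w_\tau\,U(\tau,\ell(u_\tau))\,d\m=\int w_\tau\,W(\tau,u_\tau)\,d\m+U(\tau,\eps)\,\|w\|_1.
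\]
On $(0,t)$ the curves $u_\tau$ and $w_\tau$ are bounded in $L^\infty$, are of class $C^1$ in $L^2$, and take values in the domain of $\mathcal L$. So $\Lambda$ is of class $C^1$. With $W$ and its derivatives evaluated at $(\tau,u_\tau)$,
\[
\Lambda'(\tau)=\int w_\tau\,(\partial_\tau U)(\tau,\ell(u_\tau))\,d\m+\E(w_\tau,W)-\E(w_\tau\,\partial_aW,u_\tau).
\]
When the last two terms are expanded by the chain rule, the integrals of $\partial_aW\,\nabla w_\tau\cdot\nabla u_\tau$ cancel. What remains is $-\int w_\tau\,\partial_a^2W\,|\nabla u_\tau|^2d\m$. Applying \eqref{eq:amgm} with $a=\ell(u_\tau)$ and $q=(1-2\eps)|\nabla u_\tau|$, we find
\[
\Lambda'(\tau)\ge\frac{2(1-2\eps)}{\sqrt{\pi t}}\int w_\tau\,\psi'_{\lambda(\tau)}(\ell(u_\tau))\,|\nabla u_\tau|\,d\m.
\]
By \eqref{eq:Ubound} we have $\Lambda\ge0$ and
\[
\limsup_{\tau\to t}\Lambda(\tau)\le\int w\,\min\{u_t,1-u_t\}\,d\m+\eps\|w\|_1\le\int w\,|\chi_E-u_t|\,d\m+\eps\|w\|_1.
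\]
Integrate the bound for $\Lambda'$ over $(0,t)$ and let $\eps\to0$. Since $|\nabla g_\tau|=\psi'_{\lambda(\tau)}(u_\tau)|\nabla u_\tau|$, Fatou's lemma gives \eqref{eq:key}.
\end{proof}

\begin{remark}
The function $U$ is the noise sensitivity of a Gaussian halfspace of measure $a$. It is closely related to the function used by Mossel and Neeman \cite{MN} in their semigroup proof of Borell's inequality, and the interpolation between $T_\tau$ and $T_{t-\tau}$ is the usual one of \cite{BL,BGL}. Inequality \eqref{eq:amgm} plays the role of the Modica-Mortola inequality \cite{Mod}. We chose $\kappa(\tau)$ to make it an equality along the solution $\Phi(x/\sqrt{2\tau})$ of the one-dimensional heat equation.
\end{remark}

\begin{proposition}\label{prop:low}
Let $\Omega$ be measurable.
\begin{itemize}
\item[(a)] If $A\ll\Omega$, there is a function $\omega$, with $\omega(t)\to0$ as $t\to0^+$, such that the following holds. For every $E$ of finite measure and every $t>0$ there is $f\in\F$, $0\le f\le1$, with
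\[
\|f-\chi_E\|_1\le4J_t(E),\qquad\int_A|\nabla f|\,d\m\le\sqrt{\frac\pi t}\,J^L_t(E;\Omega)+\omega(t)\big(1+\m(E)^{1/2}\big).
\]
If $A=\Omega=X$, one can take $\omega=0$.
\item[(b)] If \eqref{eq:BE} holds, then for every such $E$ and $t$ there is $f\in\F$, $0\le f\le1$, with
\[
\|f-\chi_E\|_1\le6J_t(E),\qquad\int_\Omega|\nabla f|\,d\m\le e^{|K|t}\sqrt{\frac\pi t}\,J_t(E;\Omega).
\]
\end{itemize}
\end{proposition}

\begin{proof}
(a) Take $\eta\in\F+\R$ with $\chi_A\le\eta\le\chi_\Omega$, and let $w:=\eta^2\in\F+\R$. For $y\notin\Omega$ we have $w(x)=|\eta(x)-\eta(y)|^2$. Splitting the integral in \eqref{eq:w} according to whether $y\in\Omega$, and using \eqref{eq:sp1}, we get
\[
\int w\,|\chi_E-T_t\chi_E|\,d\m\le2J^L_t(E;\Omega)+2t\,\E(\eta).
\]
By \eqref{eq:sp1} again, $\omega_0(t):=\sup_{0<r\le t}r^{-1/2}\|T_rw-w\|_2$ tends to $0$ with $t$. By \eqref{eq:psi}, $\E(g_\tau)\le\frac t{t-\tau}\E(u_\tau)$. Hence
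\[
\int_A|\nabla g_\tau|\,d\m\le\int w\,|\nabla g_\tau|\,d\m\le\int(T_{t-\tau}w)\,|\nabla g_\tau|\,d\m+\omega_0(t)\big(t\,\E(u_\tau)\big)^{1/2}.
\]
By \eqref{eq:sp2}, the mean of $(t\,\E(u_\tau))^{1/2}$ over $\tau\in(0,t)$ is at most $\m(E)^{1/2}$. Lemma \ref{lem:key} now gives
\[
\frac1t\int_0^t\int_A|\nabla g_\tau|\,d\m\,d\tau\le\sqrt{\frac\pi t}\,J^L_t(E;\Omega)+\sqrt{\pi t}\,\E(\eta)+\omega_0(t)\,\m(E)^{1/2}.
\]
Take $f=g_\tau$ for a $\tau$ at which the inner integral does not exceed its mean, and recall \eqref{eq:close}. For $\eta=1$ both error terms vanish.

(b) Apply Lemma \ref{lem:key} with $w=\chi_\Omega$. By \eqref{eq:J}, there is $\tau\in(0,t)$ such that
\[
\int_\Omega T_{t-\tau}|\nabla g_\tau|\,d\m=\int(T_{t-\tau}\chi_\Omega)\,|\nabla g_\tau|\,d\m\le\sqrt{\frac\pi t}\,J_t(E;\Omega).
\]
By \eqref{eq:BE}, the function $f:=T_{t-\tau}g_\tau$ satisfies the gradient bound. Moreover $\|f-\chi_E\|_1\le\|g_\tau-\chi_E\|_1+2J_{t-\tau}(E)\le6J_t(E)$.
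\end{proof}

\begin{corollary}[Compactness criterion]\label{cor:comp}
Let $\m(E)<\infty$ and $s,\delta\in(0,1)$. There is $f\in\F$, $0\le f\le1$, with
\[
\frac2{\sqrt\pi}\int|\nabla f|\,d\m\le\delta^{-(1-s)/2}(1-s)P_s(E),\qquad\|f-\chi_E\|_1\le2\delta^{s/2}(1-s)P_s(E).
\]
\end{corollary}

\begin{proof}
Choose $t<\delta$ by Lemma \ref{lem:abel} with $h(t)=J_t(E)$, and apply Proposition \ref{prop:low}(a) with $A=\Omega=X$.
\end{proof}

With $\delta=1-s$, the factor $\delta^{-(1-s)/2}$ tends to $1$ and $\delta^{s/2}$ tends to $0$. So a sequence of sets with bounded renormalised fractional perimeters, as $s\to1^-$, is precompact in $L^1$ whenever bounds on $\|f\|_\infty$ and $\int|\nabla f|\,d\m$ imply precompactness in $L^1$.

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[\textbf{Liminf inequality}]
Let $s_n\to1^-$ and $E_n\to E$. Put $\delta_n:=1-s_n$, so that $\delta_n^{\delta_n/2}\to1$. Lemma \ref{lem:abel} provides $t_n\in(0,\delta_n)$ with
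\[
2\,\delta_n^{\delta_n/2}\,\frac{J^L_{t_n}(E_n;\Omega)}{\sqrt{t_n}}\le(1-s_n)P^L_{s_n}(E_n;\Omega).
\]
Fix $A\ll\Omega$, and let $f_n$ be given by Proposition \ref{prop:low}(a) for $E_n$ and $t_n$. Since $J_{t_n}(E_n)\le J_{t_n}(E)+\m(E_n\triangle E)\to0$, we have $f_n\to\chi_E$ in $L^1$. The measures $\m(E_n)$ are bounded, and therefore
\[
\frac2{\sqrt\pi}\,\oP(E;A)\le\liminf_{n\to\infty}\frac2{\sqrt\pi}\int_A|\nabla f_n|\,d\m\le\liminf_{n\to\infty}(1-s_n)P^L_{s_n}(E_n;\Omega).
\]
The supremum over $A$ gives \eqref{eq:liminf}.

Under \eqref{eq:BE}, we argue in the same way with $J_t$ in place of $J^L_t$ and with Proposition \ref{prop:low}(b). This gives
\[
\frac2{\sqrt\pi}\,\oP(E;\Omega)\le\liminf_{n\to\infty}(1-s_n)P_{s_n}(E_n;\Omega),
\]
which is the lower bound in \eqref{eq:lim}.
\end{proof}

\begin{proof}[\textbf{Limsup inequality}]
Assume $\oP(E;\Omega)<\infty$ and fix $\eps\in(0,1/2)$. Choose $f\in\F$, $0\le f\le1$, with
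\[
\|f-\chi_E\|_1<\eps^2,\qquad\int_\Omega|\nabla f|\,d\m<\oP(E;\Omega)+\eps.
\]
Both inequalities survive if $f$ is replaced by $(f-r)^+$ with $r>0$ small. We may thus suppose that $\m(\{f>0\})<\infty$. The function $h(t):=\int_0^1J_t(\{f>a\};\Omega)\,da$ is then bounded. By \eqref{eq:coarea} and Lemmas \ref{lem:abel} and \ref{lem:up},
\[
\limsup_{s\to1^-}(1-s)\int_0^1P_s(\{f>a\};\Omega)\,da\le\frac2{\sqrt\pi}\int_\Omega|\nabla f|\,d\m.
\]
For each $s$, pick $a_s\in(\eps,1-\eps)$ at which $P_s(\{f>a\};\Omega)$ does not exceed its mean over this interval. Set $E_s:=\{f>a_s\}$. Then $\m(E_s\triangle E)\le\eps^{-1}\|f-\chi_E\|_1<\eps$, and
\[
\limsup_{s\to1^-}(1-s)P_s(E_s;\Omega)\le\frac2{\sqrt\pi}\,\frac{\oP(E;\Omega)+\eps}{1-2\eps}.
\]
A diagonal argument as $\eps\to0$ proves \eqref{eq:limsup}, and completes the proof of \eqref{eq:lim}.
\end{proof}

\begin{remark}
Since $P^L_s\le P_s$, both renormalised functionals have $\Gamma$-limit $\frac2{\sqrt\pi}\oP(E;\Omega)$ at every $E$ for which $\uP(E;\Omega)=\oP(E;\Omega)$. For any diffusion this equality is the typical case. Indeed, let $v\in\F+\R$ and $\Omega_r:=\{v>r\}$. Truncations of $v$ show that $\Omega_{r'}\ll\Omega_r$ for $r'>r$. Hence equality holds for $\Omega_r$ at each continuity point of the monotone function $r\mapsto\oP(E;\Omega_r)$, and so for all but countably many $r$.
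\end{remark}

We now show that \eqref{eq:lim} may fail without \eqref{eq:BE}.

\begin{example}\label{ex}
Let $X=(-1,1)\times(0,1)$ with Lebesgue measure, and fix $0<\vartheta<1/(36\pi)$. Put $b(y)=1$ for $y<\vartheta$ and $b(y)=\vartheta$ otherwise. The choice
\[
|\nabla f|^2:=b(y)\,(\partial_xf)^2+x^{-8}(\partial_yf)^2,\qquad\F:=\{f\in H^1(X):x^{-4}\partial_yf\in L^2\}
\]
defines a symmetric diffusion. Let $\Omega:=\{y<\vartheta\}$ and $E:=\{x>0\}$. In $\Omega$ we have $|\nabla f|\ge|\partial_xf|$, so $\oP(E;\Omega)\ge\vartheta$ by lower semicontinuity of the Euclidean directional variation.

Let $t<1$ and $r:=\sqrt{\vartheta t}$. Let $f=f(x)$ be $0$ for $x\le-r$, $1$ for $x\ge r$, and affine in between. Then $\E(f)\le\vartheta/r$ and $\|f-\chi_E\|_2^2=r/6$. The quadratic form $\langle u-T_tu,u\rangle$ is nonnegative and bounded by both $\|u\|_2^2$ and $t\,\E(u)$. Hence
\[
J_t(E)\le2\|f-\chi_E\|_2^2+2t\,\E(f)\le3\sqrt{\vartheta t}.
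\]
Put $v:=|\chi_E-T_t\chi_E|$ and $\rho:=t^{1/4}$. Since $\chi_E$ does not depend on $y$,
\[
v(x,y)\le\int_0^1v(x,y')\,dy'+\int_0^1|\partial_yT_t\chi_E|(x,y')\,dy'.
\]
Integrating, and using \eqref{eq:J}, the Cauchy-Schwarz inequality and \eqref{eq:sp2}, we get
\[
\int_{\Omega\cap\{|x|<\rho\}}v\,d\m\le2\vartheta J_t(E)+\rho^{9/2}\,\E(T_t\chi_E)^{1/2}\le6\vartheta^{3/2}\sqrt t+t^{5/8}.
\]
On the other hand, \eqref{eq:sp1} applied to $\min\{1,x^\pm/\rho\}$ gives $\int_{\{|x|\ge\rho\}}v\,d\m\le2t/\rho=2t^{3/4}$. By \eqref{eq:J}, $J_t(E;\Omega)\le6\vartheta^{3/2}\sqrt t+o(\sqrt t)$. Lemma \ref{lem:abel} yields
\[
\limsup_{s\to1^-}(1-s)P_s(E;\Omega)\le12\,\vartheta^{3/2}<\frac2{\sqrt\pi}\,\vartheta\le\frac2{\sqrt\pi}\,\oP(E;\Omega).
\]
\end{example}

\section{Convergence in Wiener spaces}\label{sec:wiener}

Let $X$ be a separable Banach space, of finite or infinite dimension, with a nondegenerate centred Gaussian measure $\gamma$. Its Cameron-Martin space $H$ is dense in $X$ and its closed unit ball is compact in $X$. We denote by $Q:X^*\to H$ the covariance operator, and refer to \cite{Bog} for the standard facts used below.

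The Ornstein-Uhlenbeck semigroup is the symmetric diffusion with $\m=\gamma$, $\F=W^{1,2}(X,\gamma)$ and $\nabla$ the $H$-gradient. It satisfies $\nabla T_tf=e^{-t}T_t\nabla f$, and hence \eqref{eq:BE}. We write $P^\gamma_s$ and $P^{\gamma,L}_s$ for the functionals \eqref{eq:Ps}. When $X=\R^N$, the density of $\mu_t$ with respect to $\gamma\otimes\gamma$ is the Mehler kernel, and convergence of sets in $L^1(\gamma)$ is the same as convergence in $L^1_{\rm loc}$. This is the setting of \cite{CCLP}.

A bounded measurable field $V:X\to H$ has divergence $\dv V\in L^1(\gamma)$ if $\int f\,\dv V\,d\gamma=-\int\nabla f\cdot V\,d\gamma$ for all bounded $f\in\F$. It is enough to test with smooth cylindrical functions. Following \cite{AMM}, for open $\Omega$ we call $V$ a \emph{test field} if it is Lipschitz, takes values in a finite dimensional subspace of $QX^*$, and has bounded support at positive distance from $\Omega^c$. With the normalisation of \cite{CCLP}, the Gaussian perimeter in $\Omega$ is
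\[
P^\gamma(E;\Omega):=\sqrt{2\pi}\,\sup\Big\{\int_E\dv V\,d\gamma:\ V\text{ a test field},\ |V|\le1\Big\}.
\]
For an arbitrary Borel set $\Omega$ we define
\[
P^\gamma_*(E;\Omega):=\sqrt{2\pi}\,\sup\Big\{\int_E\dv V\,d\gamma:\ |V|\le\chi_\Omega\text{ a.e.},\ \dv V\in L^2(X,\gamma)\Big\}.
\]

An open set $\Omega$ has the \emph{segment property} if each $x\in\overline\Omega$ admits an open neighbourhood $O$ and a vector $h\in H$ such that $(\overline\Omega\cap O)+rh\subset\Omega$ for all $r\in(0,1)$. Convex open sets have it: choose $h$ with $x+h\in\Omega$, and $O=\Omega-h$. So do the open subsets of $\R^N$ that are locally subgraphs of continuous functions, in particular the Lipschitz ones.

\begin{theorem}[\textbf{$\Gamma$-convergence in Wiener spaces}]\label{th:wiener}
Let $E\subset X$ be a Borel set. With $\Gamma$-limits taken in $L^1(\gamma)$ as $s\to1^-$, the following hold.
\begin{itemize}
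\item[(a)] For every Borel set $\Omega$, \ $\Gamma\text{-}\lim\,(1-s)P^\gamma_s(E;\Omega)=\frac{\sqrt2}\pi P^\gamma_*(E;\Omega)$.
\item[(b)] For every open set $\Omega$, \ $\Gamma\text{-}\liminf\,(1-s)P^{\gamma,L}_s(E;\Omega)\ge\frac{\sqrt2}\pi P^\gamma(E;\Omega)$.
\item[(c)] If $\Omega$ has the segment property, then $P^\gamma_*(E;\Omega)=P^\gamma(E;\Omega)$. In particular \eqref{eq:source} holds.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By \eqref{eq:lim}, it suffices to show that $P^\gamma_*=\sqrt{2\pi}\,\oP$. Define $G$ on $L^2(\gamma)$ by $G(f):=\int_\Omega|\nabla f|\,d\gamma$ for $f\in\F$, and $G:=+\infty$ elsewhere. By truncation, $\oP(E;\Omega)$ is the value at $\chi_E$ of the lower semicontinuous envelope of $G$. Since $G$ is convex and positively homogeneous,
\[
\oP(E;\Omega)=\sup\Big\{\int_Ev\,d\gamma:\ v\in L^2(\gamma),\ \int fv\,d\gamma\le G(f)\ \text{ for all }f\in\F\Big\}.
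\]
For such a $v$, the map $\nabla f|_\Omega\mapsto\int fv\,d\gamma$ is a well defined linear functional of norm at most $1$ on a subspace of $L^1(\Omega,\gamma;H)$. By the Hahn-Banach theorem, $v=\dv V$ for some $V$ with $|V|\le\chi_\Omega$. Conversely, every square integrable divergence of such a field is an admissible $v$.

(b) Let $V$ be a test field with $|V|\le1$ and support $A$. A Lipschitz cut-off function shows that $A\ll\Omega$. If $f_n$ is as in \eqref{eq:oP}, then
\[
\int_E\dv V\,d\gamma=\lim_{n\to\infty}\int f_n\dv V\,d\gamma\le\liminf_{n\to\infty}\int_A|\nabla f_n|\,d\gamma.
\]
Thus $P^\gamma(E;\Omega)\le\sqrt{2\pi}\,\uP(E;\Omega)$, and we apply \eqref{eq:liminf}.

(c) The inequality $P^\gamma\le P^\gamma_*$ is clear. Let $|V|\le\chi_\Omega$ with $\dv V\in L^2$. We approximate $\dv V$ in $L^1(\gamma)$ by divergences of test fields bounded by $1$, adapting the classical translation argument. We use the product rule $\dv(\zeta V)=\zeta\dv V+\nabla\zeta\cdot V$ for bounded $\zeta\in\F$.

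\textbf{Step 1.} Compact support. For a compact set $C_0$, let
\[
\zeta(x):=\big(1-\inf\{|h|_H:x-h\in C_0\}\big)^+.
\]
This function is $1$-Lipschitz along $H$, equals $1$ on $C_0$, and vanishes outside the compact set $C_0+\{|h|_H\le1\}$. Hence $\zeta\in\F$ and $|\nabla\zeta|\le\chi_{X\setminus C_0}$ a.e. As $\gamma(C_0)\to1$, we get $\dv(\zeta V)\to\dv V$ in $L^2$. So we may assume that $V$ vanishes outside a compact set $C\subset\overline\Omega$.

\textbf{Step 2.} Translation. Cover $C$ by finitely many neighbourhoods $O_i$ from the segment property, with vectors $h_i$. Take Lipschitz functions $\zeta_i\ge0$, supported in $O_i$, with $\sum_i\zeta_i\le1$ on $X$ and $\sum_i\zeta_i=1$ on $C$. For $r\in(0,1)$ put
\[
V_i:=\zeta_iV,\qquad V^r:=\sum_iV_i(\cdot-rh_i).
\]
The field $V^r$ vanishes outside the compact set $C_r:=\bigcup_i\big((C\cap\operatorname{supp}\zeta_i)+rh_i\big)\subset\Omega$. Moreover $|V^r|\le\sum_i\zeta_i(\cdot-rh_i)\le1+cr$, with $c$ independent of $r$. The Cameron-Martin formula gives
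\[
\dv V^r=\sum_i\big(\dv V_i-r\,h_i\cdot V_i\big)(\cdot-rh_i).
\]
It also gives $\|u(\cdot-h)\|_1\le e^{|h|_H^2/2}\|u\|_2$ for $u\in L^2(\gamma)$. By density of bounded continuous functions, $u(\cdot-rh_i)\to u$ in $L^1$ as $r\to0$. Hence the fields $Z:=V^r/(1+cr)$ satisfy $|Z|\le1$, and $\dv Z\to\dv V$ in $L^1$ as $r\to0$.

\textbf{Step 3.} Regularisation. Fix $r$ and an orthonormal basis of $H$ contained in $QX^*$. Let $\pi_n$ be the projection of $H$ onto the span of the first $n$ vectors, and $\mathbb E_n$ the conditional expectation given the first $n$ coordinates; both are the identity if $n\ge\dim X$. The field $Z_n:=T_{1/n}\mathbb E_n\pi_nZ$ is Lipschitz and cylindrical, and $|Z_n|\le1$. By duality,
\[
\dv Z_n=e^{1/n}\,T_{1/n}\mathbb E_n\dv Z.
\]
Thus $Z_n\to Z$ and $\dv Z_n\to\dv Z$ in $L^1$. Let $\theta:X\to[0,1]$ be Lipschitz and equal to $1$ on $C_r$, with bounded support at positive distance from $\Omega^c$. Then $\theta Z_n$ is a test field bounded by $1$, and $\dv(\theta Z_n)\to\dv(\theta Z)=\dv Z$ in $L^1$.

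We conclude that $\sqrt{2\pi}\int_E\dv V\,d\gamma\le P^\gamma(E;\Omega)$, as required.
\end{proof}

\begin{remark}
Some hypothesis is needed in (c). Let $\Omega$ be $\R^2$ minus the half-line $[0,\infty)\times\{0\}$, and let $E$ be the upper half-plane. Then $P^\gamma(E;\Omega)=1/2$, whereas $P^\gamma_*(E;\Omega)=1$ because $\Omega$ has full measure.
\end{remark}

In infinite dimension, a bound on the perimeter gives no compactness in $L^1(\gamma)$, as halfspaces with orthogonal normals show. The set $\mathcal K:=\{u\in L^2(\gamma):0\le u\le1\}$ is instead compact and metrisable for the weak topology. We regard $P$ and $P^\gamma_s$ as functionals on $\mathcal K$, equal to $+\infty$ away from characteristic functions. Recall from \cite{AMMP} that $P(E)=|D_\gamma\chi_E|(X)$ and that $P$ satisfies the coarea formula. Goldman and Novaga \cite{GN} proved that, if $\dim X=\infty$, the weakly lower semicontinuous envelope of $P$ on $\mathcal K$ is the Bobkov functional
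\[
\mathcal B(u):=\int_X\sqrt{\varphi(\Phi^{-1}(u))^2+|\nabla u|^2}\,d\gamma+|D^{\rm sing}_\gamma u|(X).
\]
Here $D_\gamma u=\nabla u\,\gamma+D^{\rm sing}_\gamma u$, and $\mathcal B(u)=+\infty$ if $u$ is not of bounded variation.

\begin{theorem}[\textbf{Weak $\Gamma$-convergence}]
If $\dim X=\infty$, then $(1-s)P^\gamma_s$ $\Gamma$-converges to $\frac2{\sqrt\pi}\mathcal B$ as $s\to1^-$, with respect to the weak $L^2(\gamma)$ topology on $\mathcal K$.
\end{theorem}

\begin{proof}
The weak $\Gamma$-$\limsup$ is weakly lower semicontinuous, and by \eqref{eq:limsup} it is at most $\frac2{\sqrt\pi}P$. Hence it is at most $\frac2{\sqrt\pi}\mathcal B$.

For the lower bound, let $s_n\to1^-$ and $\chi_{E_n}\rightharpoonup u$. We may assume that $(1-s_n)P^\gamma_{s_n}(E_n)$ has a finite limit $M$. Corollary \ref{cor:comp} with $\delta=1-s_n$ gives $f_n\in\F$, $0\le f_n\le1$, such that
\[
\|f_n-\chi_{E_n}\|_1\to0,\qquad\limsup_{n\to\infty}\frac2{\sqrt\pi}\int|\nabla f_n|\,d\gamma\le M.
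\]
Choose $\eps_n\in(0,1/2)$ with $\eps_n\to0$ and $\eps_n^{-1}\|f_n-\chi_{E_n}\|_1\to0$. By the coarea formula there are $a_n\in(\eps_n,1-\eps_n)$ for which $F_n:=\{f_n>a_n\}$ satisfies $(1-2\eps_n)P(F_n)\le\int|\nabla f_n|\,d\gamma$. Since $\gamma(F_n\triangle E_n)\to0$, we have $\chi_{F_n}\rightharpoonup u$. Therefore
\[
\frac2{\sqrt\pi}\,\mathcal B(u)\le\liminf_{n\to\infty}\frac2{\sqrt\pi}\,P(F_n)\le M.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMM} D. Addona, G. Menegatti, M. Miranda Jr., \emph{Characterization of BV functions on open domains: the Gaussian case and the general case}, arXiv:1902.09889.

\bibitem{ABC} P. Alonso-Ruiz, F. Baudoin, L. Chen, L. Rogers, N. Shanmugalingam, A. Teplyaev, \emph{Besov class via heat semigroup on Dirichlet spaces II: BV functions and Gaussian heat kernel estimates}, Calc. Var. Partial Differential Equations 59 (2020).

\bibitem{ADM} L. Ambrosio, G. De Philippis, L. Martinazzi, \emph{Gamma-convergence of nonlocal perimeter functionals}, Manuscripta Math. 134 (2011), 377--403.

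\bibitem{AMMP} L. Ambrosio, M. Miranda Jr., S. Maniglia, D. Pallara, \emph{BV functions in abstract Wiener spaces}, J. Funct. Anal. 258 (2010), 785--813.

\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{BL} D. Bakry, M. Ledoux, \emph{L\'evy-Gromov's isoperimetric inequality for an infinite dimensional diffusion generator}, Invent. Math. 123 (1996), 259--281.

\bibitem{Bog} V. I. Bogachev, \emph{Gaussian measures}, American Mathematical Society, 1998.

\bibitem{BH} N. Bouleau, F. Hirsch, \emph{Dirichlet forms and analysis on Wiener space}, de Gruyter, 1991.

\bibitem{BBM} J. Bourgain, H. Brezis, P. Mironescu, \emph{Another look at Sobolev spaces}, in Optimal control and partial differential equations, IOS Press, 2001, 439--455.

\bibitem{BPP} C. Brena, E. Pasqualetto, A. Pinamonti, \emph{Sobolev and BV functions on RCD spaces via the short-time behaviour of the heat kernel}, arXiv:2212.03910.

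\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre, O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. 63 (2010), 1111--1144.

\bibitem{CCLP} A. Carbotti, S. Cito, D. A. La Manna, D. Pallara, \emph{Gamma-convergence of fractional Gaussian perimeter}, arXiv:2103.16598.

\bibitem{DM} G. Dal Maso, \emph{An introduction to $\Gamma$-convergence}, Birkh\"auser, 1993.

\bibitem{Dav} J. D\'avila, \emph{On an open question about functions of bounded variation}, Calc. Var. Partial Differential Equations 15 (2002), 519--527.

\bibitem{DL} A. De Rosa, D. A. La Manna, \emph{A nonlocal approximation of the Gaussian perimeter: Gamma convergence and isoperimetric properties}, Commun. Pure Appl. Anal. 20 (2021).

\bibitem{GT} N. Garofalo, G. Tralli, \emph{A universal heat semigroup characterisation of Sobolev and BV spaces in Carnot groups}, arXiv:2205.04574.

\bibitem{GS} L. Gennaioli, G. Stefani, \emph{Sharp conditions for the BBM formula and asymptotics of heat content-type energies}, arXiv:2502.14655.

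\bibitem{GN} M. Goldman, M. Novaga, \emph{Approximation and relaxation of perimeter in the Wiener space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012); arXiv:1107.3325.

\bibitem{KNOW} P. Kothari, A. Nayyeri, R. O'Donnell, C. Wu, \emph{Testing surface area}, Proceedings of SODA 2014.

\bibitem{Led} M. Ledoux, \emph{Semigroup proofs of the isoperimetric inequality in Euclidean and Gauss space}, Bull. Sci. Math. 118 (1994), 485--510.

\bibitem{LW} J. Li, Z. Wang, \emph{Bourgain-Brezis-Mironescu formula for BV functions on arbitrary open sets and applications}, arXiv:2609.27163.

\bibitem{MMS} N. Marola, M. Miranda Jr., N. Shanmugalingam, \emph{Characterizations of sets of finite perimeter using heat kernels in metric spaces}, Potential Anal. 45 (2016).

\bibitem{Mod} L. Modica, \emph{The gradient theory of phase transitions and the minimal interface criterion}, Arch. Rational Mech. Anal. 98 (1987), 123--142.

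\bibitem{MN} E. Mossel, J. Neeman, \emph{Robust optimality of Gaussian noise stability}, J. Eur. Math. Soc. 17 (2015), 433--482.

\bibitem{Nee} J. Neeman, \emph{Testing surface area with arbitrary accuracy}, Proceedings of STOC 2014; arXiv:1309.1387.

\bibitem{NPS} M. Novaga, D. Pallara, Y. Sire, \emph{A fractional isoperimetric problem in the Wiener space}, J. Anal. Math. 134 (2018).

\bibitem{Pon} A. C. Ponce, \emph{A new approach to Sobolev spaces and connections to $\Gamma$-convergence}, Calc. Var. Partial Differential Equations 19 (2004), 229--255.

\bibitem{Sav} G. Savar\'e, \emph{Self-improvement of the Bakry-\'Emery condition and Wasserstein contraction of the heat flow in $\mathrm{RCD}(K,\infty)$ metric measure spaces}, Discrete Contin. Dyn. Syst. 34 (2014); arXiv:1304.0643.

\end{thebibliography}

\end{document}
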